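\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\loc}{\mathit{dom}}
\newcommand{\view}{\mathit{view}}
\newcommand{\state}{\mathit{state}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Safe}{\mathit{Safe}}

\begin{document}

\title{Asynchronous Control over Trees\\ via Global Safety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Genest, Gimbert, Muscholl and Walukiewicz proved that the control
  problem for Zielonka automata with local reachability objectives can
  be solved, and a finite-state controller computed, in $l$-fold
  exponential time when the architecture is a tree of height $l$. We
  give a short, self-contained proof of this theorem. It still removes
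  one leaf at a time, but in a larger class of games, where the
  objective is termination together with an arbitrary global safety
  condition. Absence of deadlock is one such condition. As a result,
  the induction step needs no normal form for strategies and no
  analysis of maximal plays.
\end{abstract}

\section{Introduction}

In the control problem of Ramadge and Wonham~\cite{RW89}, a descendant
of Church's synthesis problem~\cite{church62}, one has to restrict the
behavior of a given plant so that it meets a specification. For a
sequential plant this amounts to solving a two-player game. For a
distributed plant every process decides on the basis of partial
information, and in the synchronous model of Pnueli and
Rosner~\cite{PR90} most architectures are undecidable.

More can be done when the plant is a Zielonka automaton~\cite{zie87}
and processes that synchronize may tell each other all they know.
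The general problem is again undecidable~\cite{Gim22}. However, Genest,
Gimbert, Muscholl and Walukiewicz~\cite{GGMW13} solved it for local
reachability objectives whenever the communication graph is acyclic.
Their algorithm outputs a finite-state controller. Its running time is
a tower of exponentials whose height is that of the tree, that is, half
of the diameter rounded up. For a server with clients, for instance, it
is a single exponential.

This paper gives a simpler proof of that theorem, including the time
bound and the construction of controllers. The matching lower bound is
a separate theorem of~\cite{GGMW13}, which we do not revisit.

We keep the basic idea of~\cite{GGMW13}: a leaf is removed, and its
parent chooses a plan on its behalf. Most of the original proof is
spent on showing that this neither creates nor hides a deadlock. That
takes a normal form for strategies, two kinds of plans, a compatibility
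test between parent and leaf, and a case analysis of maximal plays in
each direction. Our observation is that none of this is needed under a
stronger induction hypothesis. Once the actions that each process
offers are recorded next to its state, deadlock is a property of the
global position. So we allow an \emph{arbitrary} set of safe global
positions, and forget where it came from. Removing a leaf then acts on
this set as a universal quantifier, and correctness is a step-by-step
simulation in both directions.

\medskip
\noindent\textit{Related work.}
The first decidability results for control with causal memory concern
series-parallel alphabets~\cite{GLZ04} and connectedly communicating
processes~\cite{MTY05}. For trees, Muscholl and Walukiewicz~\cite{MW14}
gave a second proof, which covers all local $\omega$-regular
objectives. It first transforms the plant so that the local runs of the
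leaf are bounded, then removes the leaf, and has to transfer maximal
runs through both steps. Lehaut, Muscholl and Piterman~\cite{LMP26}
extend this construction to tree-like architectures. A third proof of
decidability, by Gimbert~\cite{Gim17}, cuts repetitions out of winning
strategies. It applies to the larger class of decomposable games and
does not aim at the optimal complexity.

Several of our tools come from earlier work. Plans, their restriction
to one offer per state, and the actions $(a,t)$ of the reduced game are
adapted from~\cite{GGMW13}. From~\cite{MW14} we take the use of
controllers that cover the plant, the gluing of a leaf with its parent,
the recording of offers in states, and the choice of minimal
representatives. Our games are a variant of those of Adsul and
Jain~\cite{AJ24}, in which the environment schedules actions and the
processes resolve nondeterminism. Deadlocks appear as losing positions
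in the solution of Petri games by Finkbeiner and Olderog~\cite{FO14}.
Global safety has been studied for one environment
player~\cite{FGHO22} and for small numbers of
processes~\cite{Han23,AJ25}. What we add is the use of global safety as
the invariant of leaf elimination.

\medskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:defs} states the control problem and rewrites it as a
game with a global safety condition. Section~\ref{sec:upper} solves
these games on trees. Apart from elementary facts on traces and
K\"onig's lemma, no outside result is used.

\section{Basic definitions and a reformulation}\label{sec:defs}

\subsection{Zielonka automata}

Fix a finite set $\PP$ of processes. A \emph{distributed alphabet} is a
finite set $\Sigma$ of actions, each with a nonempty domain
$\loc(a)\subseteq\PP$. As in~\cite{GGMW13}, domains have at most two
elements. An action with domain $\{p\}$ is \emph{local} to $p$. For
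$p\neq q$, let $\Sigma_{p,q}$ be the set of actions with domain
$\{p,q\}$. The \emph{communication graph} has vertex set $\PP$, and an
edge $\{p,q\}$ when $\Sigma_{p,q}\neq\emptyset$. Given sets
$(S_p)_{p\in\PP}$ and $P\subseteq\PP$, we write $S_P$ for
$\prod_{p\in P}S_p$, and $s_P$ for the restriction of a tuple $s$
to~$P$.

A \emph{Zielonka automaton} has a finite set $S_p$ of $p$-states for
each process $p$, an initial global state $s_{in}\in S_\PP$, and for
each action $a$ a partial function $\delta_a$ from $S_{\loc(a)}$ to
itself. An $a$-step applies $\delta_a$ to the components in $\loc(a)$
and leaves the others alone. A \emph{run} is a finite or infinite
sequence of steps from $s_{in}$, and a global state is \emph{reachable}
if it lies on a run.

A \emph{trace} is a word taken up to exchanges of adjacent actions with
disjoint domains~\cite{DieRoz95}. Such exchanges affect neither the
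existence of a run nor its last state. The \emph{view} $\view_p(u)$ is
the least prefix of the trace $u$ that contains all the actions
involving $p$. Views have two standard properties.
\begin{description}
\item[(V1)] An automaton that has a run on $u$ reaches the same
  $p$-state on $u$ and on $\view_p(u)$.
\item[(V2)] If $p\notin\loc(a)$ then $\view_p(ua)=\view_p(u)$. If
  $p\in\loc(a)$ then $\view_p(ua)$ is determined by $a$ and the views
  $\view_q(u)$ for $q\in\loc(a)$: it is their least upper bound in the
  prefix order, followed by $a$.
\end{description}

\subsection{The control problem}

Every action is declared either \emph{controllable} or
\emph{uncontrollable}. A \emph{plant} is a Zielonka automaton $\Aa$
with sets $F_p\subseteq S_p$ of final states. A \emph{play} is a word
labeling a run of $\Aa$, and $\state_p(u)$ is the $p$-state after a
finite play $u$. A \emph{strategy} $\sigma$ consists of one function
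$\sigma_p$ per process, mapping $p$-views of plays to sets of
controllable actions involving $p$. A finite or infinite play is a
\emph{$\sigma$-play} if, for each of its prefixes $ua$ with $a$
controllable, $a\in\sigma_p(\view_p(u))$ for all $p\in\loc(a)$. By
(V2), this notion is invariant under exchanges of adjacent actions with
disjoint domains.

A $\sigma$-play is \emph{maximal} if no action can be appended to its
trace. That is, it has no factorization $uv$, with $u$ finite, such
that $uav$ is a $\sigma$-play for some action $a$ whose processes do
not act in $v$.

\begin{definition}[\cite{GGMW13}]
  A strategy $\sigma$ is \emph{winning} if all maximal $\sigma$-plays
  are finite and end in $F_\PP$. The \emph{control problem} asks
  whether a given plant has a winning strategy.
\end{definition}

In~\cite{GGMW13} final states are blocking and uncontrollable actions
are local. We need neither assumption. It is also required there that
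$\sigma_p$ propose only actions that are possible in the current
$p$-state. Deleting the other proposals changes no $\sigma$-play.

The next lemma is the only place where we reason about maximality.

\begin{lemma}\label{l:winning}
  A strategy $\sigma$ is winning iff there is no infinite $\sigma$-play
  and every finite $\sigma$-play $u$ either ends in $F_\PP$ or extends
  to a $\sigma$-play $ua$. In this case there are finitely many
  $\sigma$-plays.
\end{lemma}

\begin{proof}
  For the equivalence it is enough to show that if there is an infinite
  $\sigma$-play then there is a maximal infinite one. Take an infinite
  $\sigma$-play whose set $Q$ of processes acting infinitely often is
  as large as possible. Write it as $uv$, where only processes of $Q$
  act in $v$. Extend $u$ to a $\sigma$-play $uw$ by adding actions with
  domains disjoint from $Q$ for as long as possible. By (V2), $u$
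  followed by any interleaving of $v$ and $w$ is a $\sigma$-play. So
  $w$ is finite, by the choice of $Q$. Then $uwv$ is maximal, since an
  action appended to it would avoid $Q$ and hence would extend $uw$.
  The last claim is K\"onig's lemma.\qed
\end{proof}

\subsection{Games with a global safety condition}

In the following games every process has a state and makes an offer.
The environment picks any enabled action. The processes involved then
choose their new states among the targets of this action, and make new
offers. They must keep the global position safe, and the play must
stop.

\begin{definition}
  A \emph{game} $\Gg$ over a distributed alphabet consists of:
  \begin{itemize}
  \item for each process $p$, finite nonempty sets $S_p$ of
    \emph{states} and $O_p$ of \emph{offers}; the elements of
    $X_p=S_p\times O_p$ are the \emph{positions} of $p$;
  \item sets $\Init\subseteq S_\PP$ and $\Safe\subseteq X_\PP$;
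  \item for each action $a$, a partial function $\Delta_a$ from
    $X_{\loc(a)}$ to subsets of $S_{\loc(a)}$.
  \end{itemize}
  Action $a$ is \emph{enabled} at a tuple of positions $x$ if
  $\Delta_a(x_{\loc(a)})$ is defined. The elements of this set, which
  may be empty, are the \emph{targets} of $a$ at $x$.
\end{definition}

The \emph{size} of a game is its total number of processes, actions and
global positions. Games are given by explicit tables, whose length is
polynomial in the size.

\begin{definition}
  Let $\Cc$ be a Zielonka automaton over the alphabet of $\Gg$, in
  which every $p$-state $e$ has a label $\pi(e)\in X_p$. Write $\st(e)$
  for the first component of $\pi(e)$, and extend $\pi$ and $\st$ to
  tuples. We call $\Cc$ a \emph{solution} of $\Gg$ if:
  \begin{description}
  \item[(Start)] its initial state $c_{in}$ satisfies
    $\st(c_{in})\in\Init$;
  \item[(Moves)] a reachable state $c$ has an $a$-step iff $a$ is
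    enabled at $\pi(c)$, and if this step leads to $d$ then
    $\st(d_{\loc(a)})$ is a target of $a$ at $\pi(c)$;
  \item[(Safety)] $\pi(c)\in\Safe$ for every reachable state $c$;
  \item[(Termination)] $\Cc$ has no infinite run.
  \end{description}
\end{definition}

A plant $\Aa$ defines a game $\Gg_\Aa$ with the same states and with
$\Init=\{s_{in}\}$. The offers of $p$ are the sets of controllable
actions involving $p$. Action $a$ is enabled at
$(s_p,o_p)_{p\in\loc(a)}$ if $\delta_a(s_{\loc(a)})$ is defined and,
in case $a$ is controllable, $a\in o_p$ for all $p\in\loc(a)$. Its only
target is then $\delta_a(s_{\loc(a)})$. A global position is safe if
it enables some action or all its states are final.

\begin{lemma}\label{l:game}
  The plant $\Aa$ has a winning strategy iff $\Gg_\Aa$ has a solution.
  Moreover, for every solution $\Cc$ there is a winning strategy
  $\sigma$ such that the words labeling runs of $\Cc$ are exactly the
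  $\sigma$-plays.
\end{lemma}

\begin{proof}
  For a strategy $\sigma$ and a finite $\sigma$-play $u$, put
  \[ x(u)=\bigl(\state_p(u),\sigma_p(\view_p(u))\bigr)_{p\in\PP}\,. \]
  By the definition of $\Gg_\Aa$,
  \begin{equation}\label{eq:enabled}
    a\text{ is enabled at }x(u)\quad\text{iff}\quad
    ua\text{ is a $\sigma$-play.}
  \end{equation}
  Say that a labeled automaton $\Cc$ \emph{implements} $\sigma$ if it
  has runs exactly on the $\sigma$-plays, and the state it reaches on
  $u$ has label $x(u)$. Such a $\Cc$ satisfies (Start) and (Moves). By
  \eqref{eq:enabled} and Lemma~\ref{l:winning}, it satisfies (Safety)
  and (Termination) iff $\sigma$ is winning. It remains to implement
  every winning strategy, and to show that every solution implements
  some strategy.

  Let $\sigma$ be winning. Take as $p$-states the finitely many
  $p$-views $v$ of $\sigma$-plays, labeled by
  $(\state_p(v),\sigma_p(v))$, and start from the empty views. For each
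  $\sigma$-play $ua$, put an $a$-transition from
  $(\view_p(u))_{p\in\loc(a)}$ to $(\view_p(ua))_{p\in\loc(a)}$. This
  automaton is deterministic by (V2). By (V1) and \eqref{eq:enabled},
  whether a $\sigma$-play $u$ extends by $a$ depends only on
  $(\view_p(u))_{p\in\loc(a)}$. Hence, by induction on $u$, the
  automaton has a run on $u$ iff $u$ is a $\sigma$-play, and it then
  reaches $(\view_p(u))_{p\in\PP}$. So it implements $\sigma$.

  Let $\Cc$ be a solution. Define $\sigma_p(v)$ as the offer of the
  $p$-state that $\Cc$ reaches on $v$, or $\emptyset$ if $\Cc$ has no
  run on $v$. Then $\Cc$ implements $\sigma$, by induction on $u$: the
  offers after $u$ are those of $x(u)$ by (V1), the states are those of
  $x(u)$ by (Start) and (Moves), and the possible next actions are the
  right ones by (Moves) and~\eqref{eq:enabled}.\qed
\end{proof}

A solution of $\Gg_\Aa$ is thus a finite-state controller for $\Aa$. If
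controllers are required to be total on uncontrollable actions, add
self-loops where such transitions are missing. By (Moves), these loops
are never taken in the product with $\Aa$.

\section{The upper bound for trees}\label{sec:upper}

Fix a game $\Gg$ and a process $r$. We first describe how $r$ can
behave while it does not communicate. This will serve both to solve
one-process games and to remove a leaf.

\begin{definition}
  Let $T\subseteq X_r$ contain at most one position for each state.
  Write $\st(T)$ for the set of states occurring in $T$, and $T(t)$ for
  the position in $T$ with state $t$. We call $T$ a \emph{plan} if the
  states in $\st(T)$ can be given \emph{ranks} in $\mathbb{N}$ so that,
  for all $t\in\st(T)$, every local action of $r$ enabled at $T(t)$ has
  a target in $\st(T)$ of smaller rank than $t$.
\end{definition}

\begin{lemma}\label{l:plan}
  Let $\Cc$ be a solution of $\Gg$, and let $e$ be an $r$-state
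  occurring in a reachable state of $\Cc$. There is a plan $T_e$ with
  $\st(e)\in\st(T_e)$ such that, for each $t\in\st(T_e)$, some $r$-state
  $e^t$ with label $T_e(t)$ can be reached from $e$ by local actions.
\end{lemma}

\begin{proof}
  Let $E$ be the set of $r$-states that can be reached from $e$ by zero
  or more local actions. All of them occur in reachable global states.
  So by (Termination) the local transitions on $E$ form a finite
  acyclic graph. The \emph{height} of a state in $E$ is the length of a
  longest path from it in this graph. For each $t\in\st(E)$, choose
  $e^t\in E$ of least height with $\st(e^t)=t$, and let this height be
  the rank of $t$. Put $T_e=\{\pi(e^t)\mid t\in\st(E)\}$. If a local
  action is enabled at $\pi(e^t)$, then by (Moves) it takes $e^t$ to
  some $d\in E$ such that $\st(d)$ is a target. The rank of $\st(d)$ is
  at most the height of $d$, which is less than the rank of $t$.\qed
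\end{proof}

\begin{lemma}\label{l:one}
  In time polynomial in the size of $\Gg$ one can test whether a set
  $Y\subseteq X_r$ is a plan, and if so find ranks for it. If $r$ is
  the only process, one can also decide in polynomial time whether
  $\Gg$ has a solution, and if so compute one with at most $|S_r|$
  states.
\end{lemma}

\begin{proof}
  We use the usual attractor computation. Given $Y$, start from
  $T=\emptyset$. As long as possible, add to $T$ a position
  $(t,o)\in Y$ with $t\notin\st(T)$ at which every enabled local action
  has a target in $\st(T)$. The result is a plan, ranked by the order
  of insertion. Every plan $U\subseteq Y$ has
  $\st(U)\subseteq\st(T)$: otherwise we could still add $U(t)$, for $t$
  of least $U$-rank in $\st(U)\setminus\st(T)$. In particular, $Y$ is a
  plan iff $T=Y$.

  Suppose that $r$ is the only process, and take $Y=\Safe$. If there is
  a solution, the plan $T_{c_{in}}$ of Lemma~\ref{l:plan} is included
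  in $\Safe$, so $\st(T)$ meets $\Init$. Conversely, if $\st(T)$ meets
  $\Init$, we get a solution with state set $\st(T)$: start in $\Init$,
  label $t$ by $T(t)$, and let every enabled action go to a target of
  smaller rank.\qed
\end{proof}

\medskip
\noindent\textit{The reduced game $\Gg'$.}
Suppose now that $r$ is a leaf of the communication graph, with
neighbor $q$. The game $\Gg'$ has processes $\PP\setminus\{r\}$. States
and offers are as in $\Gg$, except that a state of $q$ is now a pair of
a state in $S_q$ and a plan for $r$. A tuple of states or positions of
$\Gg'$ that has a $q$-component will be written $(z,T)$, where $T$ is
the plan and $z$ is what remains when the plan is erased. Define
\begin{align*}
  \Init'&=\{(s,T)\mid (s,t)\in\Init\text{ for some }t\in\st(T)\}\,,\\
  \Safe'&=\{(x,T)\mid (x,T(t))\in\Safe\text{ for all }t\in\st(T)\}\,.
\end{align*}
There are two kinds of actions.
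\begin{enumerate}
\item The \emph{old} actions are those of $\Gg$ that do not involve
  $r$. They behave as in $\Gg$ and keep the plan:
  $\Delta'_a(x,T)=\Delta_a(x)\times\{T\}$ if $q\in\loc(a)$, and
  $\Delta'_a=\Delta_a$ otherwise.
\item For $a\in\Sigma_{q,r}$ and $t\in S_r$ there is an action $(a,t)$
  local to $q$. It is enabled at $(x_q,T)$ iff $t\in\st(T)$ and $a$ is
  enabled at $(x_q,T(t))$. Its targets are the states $(s',T')$ of $q$
  such that
  \begin{equation}\label{eq:target}
    (s',t')\in\Delta_a(x_q,T(t))\quad\text{for some }t'\in\st(T')\,.
  \end{equation}
\end{enumerate}
The communication graph of $\Gg'$ is that of $\Gg$ without $r$.

\begin{example}
  Let $\Gg=\Gg_\Aa$ for a line of processes $p,q,r$. Consider a
  position $(x,T)$ with $\st(T)=\{t_1,t_2\}$, where the state of $q$ is
  not final and no local action of $\Gg$ is enabled at $x$, $T(t_1)$ or
  $T(t_2)$. Suppose that $r$ can synchronize with $q$ on $a$ from
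  $T(t_1)$, but cannot synchronize from $T(t_2)$. Then $(x,T)$ is not a
  deadlock of $\Gg'$, since it enables $(a,t_1)$. Yet it is safe only
  if $q$ can synchronize with $p$. So $\Safe'$ says more than absence
  of deadlock in $\Gg'$, and it constrains several processes jointly.
  This is why we allow arbitrary safe sets.
\end{example}

\medskip
\noindent\textit{From $\Gg$ to $\Gg'$.}
Process $q$ stores the memory of $r$, and postpones the local moves of
$r$ until their next synchronization.

\begin{lemma}\label{l:down}
  If $\Gg$ has a solution then so does $\Gg'$.
\end{lemma}

\begin{proof}
  Let $\Cc$ be a solution, with transition functions $\gamma_a$. Delete
  the local states that occur in no reachable state, and fix $T_e$ and
  $e^t$ as in Lemma~\ref{l:plan} for every $r$-state $e$. The automaton
  $\Cc'$ has as $q$-states the pairs $(c_q,c_r)$, labeled by
  $(\pi(c_q),T_{c_r})$. The other processes keep their states and
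  labels. Thus $\Cc$ and $\Cc'$ have the same global states, and we
  give them the same initial state. Old actions act as in $\Cc$. Action
  $(a,t)$ takes $(c_q,c_r)$ to $\gamma_a(c_q,c_r^t)$, provided that
  $t\in\st(T_{c_r})$ and this value is defined.

  Every step of $\Cc'$ is a nonempty sequence of steps of $\Cc$. This
  gives (Termination), and shows that states reachable in $\Cc'$ are
  reachable in $\Cc$. Condition (Start) holds because
  $\st(e)\in\st(T_e)$ for all $e$.

  Let $c$ be reachable in $\Cc'$, with label $(x,T)$. For $t\in\st(T)$,
  let $c^t$ be $c$ with $c_r$ replaced by $c_r^t$. This state is
  reachable in $\Cc$, where its label is $(x,T(t))$. So all these
  positions are in $\Safe$, which gives (Safety) at $c$. For old
  actions, (Moves) is inherited from $\Cc$, as they do not change
  $c_r$. An action $(a,t)$ with $t\notin\st(T)$ is not enabled and has
  no step. For $t\in\st(T)$, it is enabled at $(x,T)$ iff $a$ is
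  enabled at $\pi(c^t)$, that is, iff $\gamma_a(c_q,c_r^t)$ is defined.
  If the value is $(d_q,d_r)$, then (Moves) at $c^t$ shows that
  $(\st(d_q),T_{d_r})$ satisfies \eqref{eq:target} with
  $t'=\st(d_r)$.\qed
\end{proof}

\medskip
\noindent\textit{From $\Gg'$ to $\Gg$.}
At each synchronization $q$ hands its new plan to $r$, which follows it
until the next one.

\begin{lemma}\label{l:up}
  If $\Gg'$ has a solution then so does $\Gg$.
\end{lemma}

\begin{proof}
  Let $\Cc'$ be a solution of $\Gg'$, and fix ranks for every plan. In
  $\Cc$, the processes other than $r$ have the same states and labels
  as in $\Cc'$, with the plans erased from the labels of $q$. The
  $r$-states are the pairs $(t,T)$, where $T$ is a plan and
  $t\in\st(T)$. The label of $(t,T)$ is $T(t)$.

  The initial state $c'_{in}$ of $\Cc'$ has
  $\st(c'_{in})=(s,T)\in\Init'$. We start $\Cc$ in $(c'_{in},(t,T))$,
  where $t\in\st(T)$ is such that $(s,t)\in\Init$. This gives (Start).
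  The transitions are as follows, with all choices fixed in advance.
  \begin{itemize}
  \item Old actions act as in $\Cc'$.
  \item A local action of $r$ enabled at $T(t)$ takes $(t,T)$ to
    $(t',T)$, where $t'\in\st(T)$ is a target of smaller rank than $t$.
  \item Let $a\in\Sigma_{q,r}$, and let $c_q$ have label $x_q$ in
    $\Cc$. Suppose that in $\Cc'$ action $(a,t)$ takes $c_q$ to $d_q$,
    with $\st(d_q)=(s',T')$. If there is $t'$ as in \eqref{eq:target},
    then $a$ takes $(c_q,(t,T))$ to $(d_q,(t',T'))$ for one such $t'$.
  \end{itemize}

  Every reachable state of $\Cc$ has the form $(c,(t,T))$, where $c$ is
  reachable in $\Cc'$ and its label there is $(x,T)$, with the same
  plan $T$. Indeed, this holds initially, steps of the first two kinds
  change neither plan, and steps of the third kind set both plans to
  $T'$.

  The label of this state in $\Cc$ is $(x,T(t))$. It is in $\Safe$
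  because $(x,T)\in\Safe'$, so (Safety) holds. Condition (Moves) is
  inherited for old actions, and holds by construction for local
  actions of $r$. An action $a\in\Sigma_{q,r}$ is enabled at $(x,T(t))$
  iff $(a,t)$ is enabled at $(x,T)$, that is, iff $\Cc'$ has an
  $(a,t)$-step from $c$. In that case $(s',T')$ is a target of $(a,t)$.
  So $t'$ exists, and the $a$-step of $\Cc$ goes to the target
  $(s',t')$.

  Finally, the steps of the first and third kinds in a run of $\Cc$
  form a run of $\Cc'$, so there are finitely many of them. After the
  last one, every step decreases the rank of the state of $r$. This
  gives (Termination).\qed
\end{proof}

There are at most $K_r=(|O_r|+1)^{|S_r|}$ candidates for a plan, and
Lemma~\ref{l:one} tests and ranks each of them. So
Lemmas~\ref{l:down} and~\ref{l:up} yield:

\begin{theorem}\label{th:reduction}
  The game $\Gg$ has a solution iff $\Gg'$ has one. The game $\Gg'$ has
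  at most $K_r$ times as many global positions as $\Gg$, and can be
  computed in time polynomial in $K_r$ and the size of $\Gg$. A
  solution $\Cc'$ of $\Gg'$ can be turned into a solution of $\Gg$ in
  time polynomial in these quantities and the size of $\Cc'$. The new
  solution has at most $|S_r|K_r$ states for $r$, and the same states
  as $\Cc'$ for the other processes.
\end{theorem}

It remains to iterate. The size of a plant is its total number of
processes, actions, local states and transitions. The diameter of a
forest is the largest diameter of its trees. As in~\cite{GGMW13} we
assume that there is an edge, since otherwise the problem is the
classical sequential one. Let $\exp_0(k)=k$ and
$\exp_{i+1}(k)=2^{\exp_i(k)}$.

\begin{theorem}[Genest, Gimbert, Muscholl, Walukiewicz]\label{th:main}
  Consider plants of size $n$ whose communication graph is acyclic, of
  diameter $D\geq1$, and let $l=\lceil D/2\rceil$. The control problem
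  for these plants is decidable in time $\exp_l(O(n^2))$. If a winning
  strategy exists, a finite-state controller can be computed within the
  same bound.
\end{theorem}

\begin{proof}
  Different connected components share no action, so by
  Lemma~\ref{l:winning} a strategy is winning iff it is winning in each
  of them. We may therefore assume that the graph is a tree. Rooted at
  a center, it has height at most $l$. Starting from $\Gg_\Aa$, we
  apply Theorem~\ref{th:reduction} in rounds $i=0,\dots,l-1$. Round $i$
  removes, one by one, the processes at depth $l-i$. We solve the
  remaining one-process game by Lemma~\ref{l:one}. If it has a
  solution, we translate it back to a solution of $\Gg_\Aa$. By
  Lemma~\ref{l:game}, this decides the control problem and provides the
  controller.

  For the running time, put $m_0=n$ and $m_{i+1}=2^{5nm_i}$. Offers
  never change, so each process has at most $2^n$ of them. We claim
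  that there are at most $m_i$ local states in total when round $i$
  starts. This is true for $i=0$. If it holds for $i$, then the round
  starts with at most $(m_i2^n)^n\leq2^{2nm_i}$ global positions. The
  processes it removes are all at the same depth, so their state sets
  do not grow during the round, and the product of their numbers $K_r$
  is at most $(2^n+1)^{m_i}\leq2^{2nm_i}$. Hence every game in the
  round has at most $2^{4nm_i}$ global positions, and at most
  $n2^{4nm_i}\leq m_{i+1}$ local states. This proves the claim.

  The games of round $i$ have at most $nm_i$ actions, because an action
  of $\Aa$ is replaced at most once, by at most $m_i$ local actions. In
  the solutions that we compute, every process has at most $m_l$
  states. So the whole algorithm runs in time polynomial in $m_l$.
  Finally, $10nm_{i+1}\leq2^{10nm_i}$, and thus
  $m_l\leq\exp_l(10n^2)$.\qed
\end{proof}

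For a server with clients we have $l=1$. The algorithm then takes
exponential time, and each process of the controller stores $O(n^2)$
bits.

\section{Conclusions}

On trees, the control problem is easier to solve after generalizing it.
A winning strategy has to avoid deadlocks and infinite plays. The first
requirement is a global safety condition, and such conditions pass
through the removal of a leaf by universal quantification. The second
is handled by the ranks of a plan.

Section~\ref{sec:upper} never looks at how $\Safe$ was defined. Hence
Theorem~\ref{th:main} also holds if the plant must avoid a given set of
global states, as in mutual exclusion, or must stop in a set of global
states that is not a product. The proof does use termination, to obtain
finite solutions in Lemma~\ref{l:game} and ranks in
Lemma~\ref{l:plan}. It therefore does not cover the $\omega$-regular
objectives of~\cite{MW14,LMP26}, and it would be interesting to know
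whether those proofs can be shortened in the same way.

\end{document}
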